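\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Toric Sasaki-Ricci solitons]
{Ricci potentials on the moment polytope and toric Sasaki-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Futaki, Ono and Wang that a compact
toric Sasaki manifold with $c_1^B>0$ and $c_1(D)=0$ carries a Sasaki-Ricci soliton, and carries a
Sasaki-Einstein metric after a change of the Reeb field. We start from an arbitrary toric metric and
shrink its Ricci potential, regarded as a function on the moment polytope, to a linear function.
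Along this path, which is due to Donaldson in the K\"ahler case, the K\"ahler potential is bounded by
averaging the tangent plane inequality, and the metric by one application of the maximum principle.
We use no existence theorem for Monge-Amp\`ere equations and no explicit model metric.
\end{abstract}

\keywords{Toric Sasaki manifold, Sasaki-Ricci soliton, Einstein metric}
\subjclass[2020]{Primary 53C25, Secondary 53C55, 32W20}

\maketitle

\section{Introduction}

A Sasaki manifold $S$ of dimension $2m+1$ carries two K\"ahler geometries, one on its cone and one on
the local leaf spaces of its Reeb foliation. When the Reeb field and the complex structure of the cone
are held fixed, the transverse K\"ahler form $\omega^T$ moves in a basic cohomology class. Such changes
are called transverse K\"ahler deformations, and one looks among them for a best metric. The metric is
Einstein precisely when the transverse Ricci form $\rho^T$ equals $(2m+2)\omega^T$. This requires the
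basic first Chern class $c_1^B$ to be positive, and the contact bundle $D$ to have $c_1(D)=0$ in real
cohomology. Under these two conditions a $D$-homothety achieves
\begin{equation}\label{class}
[\rho^T]=(2m+2)[\omega^T]
\end{equation}
in basic cohomology, and we always make this normalization. A further obstruction is the Sasaki-Futaki
invariant $f_1$. To allow for it one relaxes the Einstein equation to
\begin{equation}\label{soliton}
\rho^T-(2m+2)\omega^T=\mathcal L_X\omega^T,
\end{equation}
where $X$ is a Hamiltonian holomorphic vector field. A solution is called a {\it Sasaki-Ricci soliton}.
Our purpose is to give a short proof of the main theorem of Futaki, Ono and Wang.

\begin{theorem}[\cite{FOW}]\label{main}
Suppose that a compact toric Sasaki manifold $S$ satisfies $c_1^B>0$ and $c_1(D)=0$. Then some
torus invariant transverse K\"ahler deformation of $S$ is a Sasaki-Ricci soliton. Moreover, $S$ has a
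transverse K\"ahler deformation which is Sasaki-Einstein if and only if $f_1=0$.
\end{theorem}

We also recover their second theorem.

\begin{theorem}[\cite{FOW}]\label{second}
Under the same hypotheses, the complex manifold $C(S)$ is the cone of a toric Sasaki-Einstein structure
on $S$, in general with a different Reeb field.
\end{theorem}

The proof in \cite{FOW} follows the work of Wang and Zhu \cite{WZ} on toric Fano manifolds. It selects
$X$ by means of the invariant of Tian and Zhu, and starts a continuity method by transverse versions of the
existence theorems of Yau \cite{Yau} and Zhu \cite{Zhu}. It then works out the asymptotics of the
Guillemin metric in order to apply the convex geometric lemmas of \cite{WZ}. Legendre \cite{Leg} gave
another proof by extending the theorems of Yau, Zhu and Wang-Zhu to labelled polytopes. Berman \cite{Ber}
proved Theorem \ref{second}, also for singular cones, by taking a solution on the open orbit from the
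variational theory of \cite{BB} and showing separately that it is smooth across the toric divisors.

We use instead the continuity path which Donaldson \cite[Section 3]{Don} introduced for toric Fano
manifolds, and his work is the closest to ours. The Ricci potential of any toric metric is a function
$\hat A$ on the moment polytope. We ask for a metric whose Ricci potential is $(1-t)\hat A$ plus a linear
function. At $t=0$ the given metric is a solution, and at $t=1$ a solution is a soliton. Thus nothing
has to be solved at the start, and $X$ is found along the way.

We replace Donaldson's a priori estimates by two short arguments. The equation is invariant under
translations for every $t$, so we may put the minimum of the convex potential at the origin. An average of
tangent planes and Morrey's inequality then give the $C^0$ estimate. The Chern-Lu inequality bounds the
metric. Apart from these two inequalities, our analytic tools are the basic $\p\bar\p$-lemma, linear
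elliptic theory and the local Evans-Krylov estimate. The Delzant construction, the Guillemin boundary
conditions and the facets of the polytope play no role.

The separate ingredients have precedents, and our contribution is to show that together they make the
rest of the machinery unnecessary. Lemma \ref{kernel} is a toric form of Futaki's eigenvalue theorem
\cite{Fut}, and a version of it is in \cite[Section 3.2]{Don}. The linear growth bound \eqref{growth} is
of a kind known for moment measures \cite{CEK,Kl}. Morrey's inequality is applied to the Legendre
transform in \cite{WZ} and \cite[Proposition 2.2]{BB}. Jubert and Pan \cite[Section 3]{JP} showed, on Fano
manifolds, that the Chern-Lu inequality gives the Laplacian estimate for solitons with an arbitrary
weight, and Step 2 of section 5 is their computation in toric coordinates. The choice of the Reeb field is
the volume minimization of Martelli, Sparks and Yau \cite{MSY}; compare \cite{Ber}.

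The plan of the paper is the following. In section 2 we fix notation. In section 3 we pass to convex
functions and study the linearized operator. In section 4 we set up the continuity method and prove
openness. In section 5 we prove the estimates and Theorem \ref{main}, and in section 6 we deduce
Theorem \ref{second}.

\section{Transverse K\"ahler deformations}

In this section we recall what we need from Sasaki geometry; see \cite{BG}. Throughout, $S$ is compact
and connected and $m\ge1$. Let $r$ be the radius function and $J$ the complex structure of the K\"ahler
cone $C(S)$. With $d^c=\frac{\sqrt{-1}}2(\bar\p-\p)$, the Reeb field, the contact form and the transverse
K\"ahler form are
\[
\xi=Jr\frac{\p}{\p r},\qquad \eta=2d^c\log r,\qquad \omega^T=\frac12d\eta .
\]
We identify $S=\{r=1\}$ with the space of orbits of $r\p/\p r$. A basic form is locally a form on the
leaf space of a foliation chart, which is an open set of $\C^m$. The K\"ahler geometry of $\omega^T$ is
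carried out there.

The natural map $H^2_B(S)\to H^2(S;\R)$ sends $c_1^B$ to $c_1(D)$, and its kernel is spanned by $[d\eta]$.
So $c_1(D)=0$ means that $[\rho^T]=\tau[\omega^T]$. Pairing with $(\omega^T)^{m-1}\wedge\eta$ shows that
$\tau>0$ when $c_1^B>0$. The $D$-homothety which replaces $r$ by $r^{\tau/(2m+2)}$ does not change $\rho^T$,
and gives \eqref{class}. Put
\[
\Psi=(2m+2)\log r,\qquad \omega=dd^c\Psi=(2m+2)\omega^T .
\]
By the basic $\p\bar\p$-lemma \cite{El}, a real basic $(1,1)$-form whose basic class is zero is $dd^c$ of a
basic function. Hence there is a basic function $h$, the {\it Ricci potential}, with
\[
\rho^T-\omega=dd^ch .
\]

From now on a hat marks the objects belonging to the given Sasaki structure. A transverse K\"ahler
deformation is given by a smooth basic function $\varphi$ for which $\omega=\hat\omega+dd^c\varphi$ is
transversely positive. Its radius function is defined by $\Psi=\hat\Psi+\varphi$, and as its Ricci
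potential we take
\begin{equation}\label{h}
h=\hat h-\varphi-\log(\omega^m/\hat\omega^m).
\end{equation}

A complex vector field $X$ on $S$ is {\it Hamiltonian holomorphic} if it projects to holomorphic vector
fields on the local leaf spaces, and the function $u_X=\sqrt{-1}\,\eta(X)$ is basic and satisfies
$\iota_X\omega^T=\sqrt{-1}\,\bar\p u_X$. In that case $\mathcal L_X\omega^T=dd^cu_X$. Up to a nonzero
constant factor, the Sasaki-Futaki invariant is
\[
f_1(X)=\int_SXh\,dv,
\]
where $dv$ is the Riemannian measure. It is unchanged by transverse K\"ahler deformations \cite{BGS}.

\section{Toric Sasaki manifolds}

In this section we express the Ricci potential through a convex function. Let $S$ be toric. Thus a torus
$G$ of dimension $m+1$ acts effectively preserving the Sasaki structure, and $\xi$ lies in its Lie
algebra $\mathfrak g$. Choose a basis $e_0=\xi,e_1,\dots,e_m$ of $\mathfrak g$, not necessarily rational,
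and put
\[
\mu=(m+1)\big(\eta(e_1),\dots,\eta(e_m)\big):S\to\R^m .
\]
We use two standard facts.
\begin{itemize}
\item[(T1)] The complexified torus $G^c$ acts holomorphically on $C(S)$ with a free open dense orbit
(see \cite{MSY}).
\item[(T2)] Every smooth $G$-invariant function on $S$ is $F(\mu)$ for some $F\in C^\infty(\R^m)$.
\end{itemize}
The second holds because the fibres of $\mu$ are the $G$-orbits \cite{BG0,Ler}, and Schwarz's theorem on
smooth invariants \cite{Sch} applies in the local normal form of the action.

Invariant functions are basic, and by averaging we take $\hat h$ invariant. Let $\cH$ be the set of
invariant $\varphi$ which define transverse K\"ahler deformations. Each of these deformations is again toric.

On the open orbit we have holomorphic coordinates $z_j=\frac12x_j+\sqrt{-1}\,\theta_j$, $0\le j\le m$,
with $e_j=\p/\p\theta_j$ and $(x_0,\dots,x_m)\in\R^{m+1}$. Since $r\p/\p r=2\p/\p x_0$, an invariant function
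on $S$ is a function of $x=(x_1,\dots,x_m)$, and for $\varphi\in\cH$
\[
\Psi=(m+1)x_0+\psi(x),\qquad \psi=\hat\psi+\varphi .
\]
Below, subscripts on scalar functions denote partial derivatives, repeated indices are summed from $1$ to
$m$, and $\nabla$, $\nabla^2$ are the Euclidean gradient and Hessian. The functions $z_1,\dots,z_m$ are
transverse holomorphic coordinates, and $(m+1)\eta=d^c\Psi$. Therefore
\[
\omega=\sqrt{-1}\,\psi_{jk}\,dz_j\wedge d\bar z_k,\qquad
\rho^T=-dd^c\log\det\nabla^2\psi,\qquad \mu=\nabla\psi .
\]
In particular $\nabla^2\psi>0$, and we write $(\psi^{jk})$ for its inverse. The vector fields
$\p/\p x_j=-\frac12Je_j$ are smooth on $C(S)$ and descend to $S$. Hence the $x$-derivatives of a smooth
invariant function on $S$ are again such functions. This applies to $\psi_{jk}=\p_k\mu_j$.

\begin{lemma}\label{real}
The vectors $e_1,\dots,e_m$ and the additive constant in $\hat h$ can be chosen so that every
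$\varphi\in\cH$ satisfies
\begin{equation}\label{MA}
\det\nabla^2\psi=e^{-\psi-h}.
\end{equation}
With such a choice the following hold.
\begin{enumerate}
\item $P=\mu(S)$ is a convex body independent of $\varphi$, and $\nabla\psi:\R^m\to\Int P$ is a
diffeomorphism. The function $e^{-\psi}$ decays exponentially, and $0\in\Int P$.
\item If $h=A(\mu)$, then $\nabla\psi$ pushes $e^{-\psi}dx$ forward to $e^{A(y)}dy$, and
\begin{equation}\label{bary}
\int_Py\,e^{A(y)}dy=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log\det\nabla^2\psi+\psi+h$ is independent of $\varphi$ by \eqref{h}. It is killed by
$dd^c$, so it has zero Hessian and equals $b\cdot x+c$. Replacing $e_j$ by $e_j-b_j\xi/(m+1)$ replaces
$\psi$ by $\psi-b\cdot x$, and we absorb $c$ in $\hat h$. This gives \eqref{MA}.

Since $\nabla^2\psi>0$, the gradient is a diffeomorphism onto the interior of the convex set on which the
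Legendre transform $\psi^*(y)=\sup_x(x\cdot y-\psi(x))$ is finite. This set is independent of $\varphi$
because $\varphi$ is bounded. Its closure is $\mu(S)$ by (T1). By \eqref{MA},
$\int e^{-\psi}dx\le e^{\max h}\operatorname{Vol}(P)$. So the sublevel sets of $\psi$ are convex sets of finite volume, and
hence are bounded. It follows that $\psi$ grows at least linearly. Thus it has a critical point, and
$0\in\Int P$.

The first claim of (2) is the substitution $y=\nabla\psi(x)$ in \eqref{MA}. The integral in \eqref{bary}
is therefore $\int e^{-\psi}\nabla\psi\,dx=0$.
\end{proof}

We fix such a choice. For $\varphi\in\cH$ write $h=A(\mu)$ by (T2). On invariant functions put
$\Delta f=\tr_\omega dd^cf=\psi^{jk}f_{jk}$ and
\begin{equation}\label{L}
Lf=\Delta f+A_j(\mu)f_j=\psi^{jk}(f_{jk}+h_jf_k)=e^{\psi}\p_j\big(e^{-\psi}\psi^{jk}f_k\big).
\end{equation}
The last equality follows from \eqref{MA} and $\p_j\psi^{jk}=-\psi^{jk}\p_j\log\det\nabla^2\psi$. The
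third expression shows that $Lf$ is a constant multiple of
$e^{-h}\operatorname{div}(e^h\operatorname{grad}f)$, computed in the Sasaki metric. So $L$ is the
restriction of an ordinary elliptic operator on $S$, which commutes with $G$ and is self-adjoint for the
measure $e^hdv$.

\begin{lemma}\label{kernel}
The kernel of $L+1$ on invariant functions is spanned by $\mu_1,\dots,\mu_m$.
\end{lemma}

\begin{proof}
Write $f=F(\mu)$ by (T2), and put $Y^j=\psi^{jk}f_k=F_j(\nabla\psi)$. By \eqref{L},
$Lf=\p_jY^j-\psi_jY^j$. For linear $F$ this gives $Lf=-f$. In general, since $\psi_{jk}Y^j=f_k$,
\[
\p_k(Lf+f)=e^{\psi}\p_j\big(e^{-\psi}\p_kY^j\big).
\]
If $Lf+f=0$, we obtain
\[
\p_j\big(e^{-\psi}Y^k\p_kY^j\big)=e^{-\psi}\,\p_jY^k\,\p_kY^j
=e^{-\psi}\tr\big((\nabla^2F\,\nabla^2\psi)^2\big)\ge0 .
\]
The functions $Y^j$ and $\p_kY^j$ are bounded, so the left side has integral zero over $\R^m$. As
$\nabla^2\psi>0$, this forces $\nabla^2F=0$ on $P$. Thus $F$ is affine on $P$, and its constant term is
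$Lf+f=0$.
\end{proof}

\section{Sasaki-Ricci solitons and the continuity method}

In this section we reduce the existence of a soliton to a priori estimates. By (T2) we have
$\hat h=\hat A(\hat\mu)$ with $\hat A\in C^\infty(\R^m)$. For $t\in[0,1]$ we seek a pair
$(\varphi,a)\in\cH\times\R^m$ such that
\begin{equation}\label{path}
h=A(\mu),\qquad\text{where}\quad A(y)=(1-t)\hat A(y)+a\cdot y .
\end{equation}
By \eqref{h} this is the equation
\begin{equation}\label{complex}
\log(\omega^m/\hat\omega^m)+\varphi-\hat h+(1-t)\hat A(\mu)+a\cdot\mu=0,
\qquad\mu=\hat\mu+\nabla\varphi .
\end{equation}
In a foliation chart it is an elliptic equation with smooth data. So an invariant $C^{2,\beta}$ solution
with $\omega>0$ is smooth, for any $\beta\in(0,1)$ \cite[Lemma 17.16]{GT}.

\begin{proposition}\label{open}
The set $T$ of those $t\in[0,1]$ for which \eqref{path} has a solution contains $0$ and is open. The
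vectors $a$ occurring in solutions are uniformly bounded.
\end{proposition}

\begin{proof}
For $t=0$ take $(\varphi,a)=(0,0)$. Let $C^{k,\beta}_G$ denote the H\"older spaces of invariant functions
on $S$. The left side of \eqref{complex} is a smooth map from an open subset of
$C^{2,\beta}_G\times\R^m\times\R$ to $C^{0,\beta}_G$. At a solution, its derivative in $(\varphi,a)$ is
\[
(f,b)\mapsto(L+1)f+b\cdot\mu .
\]
By the Fredholm alternative and Lemma \ref{kernel}, $C^{0,\beta}_G$ is the direct sum of the range of
$L+1$ and the span of the $\mu_j$. So the derivative is onto, with finite dimensional kernel, and the
implicit function theorem shows that $T$ is open.

Write $s_+=\max(s,0)$. From \eqref{bary} and the inequality $se^s\ge s_+-1$ we get
\[
0=\int_P(a\cdot y)\,e^{a\cdot y}e^{(1-t)\hat A}dy\ge\int_P\big((a\cdot y)_+-1\big)e^{(1-t)\hat A}dy .
\]
Since $P$ contains a ball about $0$, this bounds $|a|$.
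\end{proof}

The translation $x\mapsto x+c$ is the action of an element $\gamma\in G^c$. For $\varphi\in\cH$ the function
$\gamma^*\Psi-\hat\Psi$ again lies in $\cH$, and its convex potential is $\psi(x+c)$. By \eqref{MA} it has
the same function $A$. Hence any solution of \eqref{path} can be translated to one which satisfies
\begin{equation}\label{center}
\nabla\psi(0)=0 .
\end{equation}

\section{A priori estimates}

In this section we show that $T$ is closed and finish the proof of Theorem \ref{main}.

\begin{lemma}\label{est}
Let $\varphi\in\cH$ satisfy \eqref{center} and $h=A(\mu)$, where $\|A\|_{C^2(P)}\le\Lambda$. Then
\[
\omega\ge C^{-1}\hat\omega,\qquad\|\varphi\|_{C^{2,\alpha}(S)}\le C,
\]
where $C$ and $\alpha\in(0,1)$ depend only on $\Lambda$ and the given Sasaki structure.
\end{lemma}

\begin{proof}
The letter $C$ denotes various constants with this dependence.

\smallskip\noindent{\it Step 1. The bound on $\varphi$.}
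By \eqref{center}, $\psi$ has its minimum at $0$, and $x\cdot\nabla\psi(x)\ge0$. For all $x,x'\in\R^m$ we have
\[
\psi(x')-\psi(0)\ge\big(x'\cdot\nabla\psi(x)\big)_+-x\cdot\nabla\psi(x).
\]
Indeed, if $x'\cdot\nabla\psi(x)\ge0$ this follows from the tangent plane inequality at $x$ and
$\psi(x)\ge\psi(0)$. Otherwise the right side is at most $0$.

Integrate in $x$ against $e^{-\psi}dx$. The total mass of this measure is $M=\int_Pe^Ady$, which lies
between $C^{-1}$ and $C$. Integration by parts gives $\int x\cdot\nabla\psi\,e^{-\psi}dx=mM$. So by
Lemma \ref{real}(2),
\[
\psi(x')-\psi(0)\ge\frac1M\int_P(x'\cdot y)_+\,e^Ady-m .
\]
Since $P$ contains a ball about $0$, and $\nabla\psi$ takes its values in $P$, we obtain
\begin{equation}\label{growth}
C^{-1}|x|-m\le\psi(x)-\psi(0)\le C|x| .
\end{equation}
Inserting this in $M=\int e^{-\psi}dx$ gives $|\psi(0)|\le C$. As $\nabla\psi^*$ is the inverse of
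$\nabla\psi$, it follows that
\[
\int_P|\nabla\psi^*|^{m+1}e^Ady=\int_{\R^m}|x|^{m+1}e^{-\psi}dx\le C .
\]
Morrey's inequality bounds the oscillation of a function on the convex domain $\Int P$ by a constant times the
$L^{m+1}$ norm of its gradient \cite[Chapter 7]{GT}. Since $\psi^*(0)=-\psi(0)$, we get $|\psi^*|\le C$ on $\Int P$. Now
$\psi(x)=\sup_{y\in\Int P}(x\cdot y-\psi^*(y))$, and so
\[
|\psi-\sigma|\le C,\qquad\text{where}\quad\sigma(x)=\max_{y\in P}x\cdot y .
\]
The same argument applies to a translate of $\hat\psi$. Since $\sigma$ is Lipschitz, $\hat\psi-\sigma$ is
bounded too. Hence $|\varphi|\le C$ on the open orbit, and by density on $S$.

\smallskip\noindent{\it Step 2. The bound on $\omega$.}
Put $Q=\tr_\omega\hat\omega=\psi^{jk}\hat\psi_{jk}$, a smooth positive function on $S$. Let $K\ge0$ be an
upper bound for the bisectional curvature of $\hat\omega$. The Chern-Lu inequality (\cite{Lu},
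\cite[Section 7.1]{JMR}) is a pointwise statement about two K\"ahler metrics. In the foliation charts it
reads
\[
\Delta\log Q\ge Q^{-1}\langle\rho^T,\hat\omega\rangle_\omega-KQ .
\]
On the open orbit put $B^{jk}=\psi^{jp}\hat\psi_{pq}\psi^{qk}$, so that
$\langle\rho^T,\hat\omega\rangle_\omega=B^{jk}(\psi_{jk}+h_{jk})$. Differentiating $h=A(\nabla\psi)$ and $Q$,
we find
\[
h_{jk}=A_p\psi_{jkp}+A_{pq}\psi_{pj}\psi_{qk},\qquad Q_p=\Delta\hat\mu_p-B^{jk}\psi_{jkp}.
\]
Therefore
\[
\langle\rho^T,\hat\omega\rangle_\omega=Q-A_pQ_p+A_p\Delta\hat\mu_p+A_{pq}\hat\psi_{pq}.
\]
The functions $\hat\psi_{pq}$ and $\hat\mu_p$ are fixed and smooth on $S$. So $|\hat\psi_{pq}|\le C$, and
$\pm dd^c\hat\mu_p\le C\hat\omega$, which gives $|\Delta\hat\mu_p|\le CQ$. The term $-A_pQ_p$ cancels the
first order part of $L\log Q$, and we get
\[
L\log Q\ge-KQ-C-C/Q .
\]
On the other hand $L\varphi=m-Q+A_p(\mu_p-\hat\mu_p)\le C-Q$. Hence
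\[
L\big(\log Q-(K+1)\varphi\big)\ge Q-C-C/Q
\]
on the open orbit, and by continuity on $S$. At a maximum point of $\log Q-(K+1)\varphi$ the left side is
at most $0$, so $Q\le C$ there. By Step 1, $Q\le C$ everywhere. Since
$\omega^m/\hat\omega^m=e^{\hat h-\varphi-A(\mu)}\le C$, we conclude that
\begin{equation}\label{equiv}
C^{-1}\hat\omega\le\omega\le C\hat\omega .
\end{equation}

\smallskip\noindent{\it Step 3. The H\"older bound.}
We use the Evans-Krylov estimate in the following form \cite[Theorem 1.1]{Wang}. Let $w$ be a smooth
plurisubharmonic function on the unit ball of $\C^m$ with $\det(w_{j\bar k})=e^\Theta$. Suppose that $|w|$,
$\sum_jw_{j\bar j}$ and $\|\Theta\|_{C^1}$ are at most $N$. Then the $C^{2,\alpha}$ norm of $w$ on the ball
of radius $1/2$ is bounded, with $\alpha$ and the bound depending only on $m$ and $N$.

Cover $S$ by the half balls of finitely many foliation charts, on each of which $\hat\omega=dd^c\hat w$. Take
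$w=\hat w+\varphi$, so that
\[
\Theta=\log\det(\hat w_{j\bar k})+\hat h-\varphi-A(\mu).
\]
By Step 1 and \eqref{equiv}, $\varphi$ and its Laplacian in the given Sasaki metric are bounded. Hence so is
$d\varphi$. The forms $d\mu_j=-\iota_{e_j}\omega$ are bounded by \eqref{equiv}. Thus
$\|\Theta\|_{C^1}\le C$, and the estimate applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_i\in T$ tend to $t$, and choose solutions $(\varphi_i,a_i)$ satisfying \eqref{center}. The $a_i$ are
bounded by Proposition \ref{open}, so Lemma \ref{est} applies with one value of $\Lambda$. A subsequence
converges in $C^{2,\alpha/2}_G\times\R^m$ to a solution of \eqref{complex} with $\omega>0$. Thus $T$ is
closed, and $T=[0,1]$. At $t=1$ we obtain $\varphi\in\cH$ with $h=a\cdot\mu$.

The vector field $\p/\p z_j=-\frac12(Je_j+\sqrt{-1}\,e_j)$ is holomorphic on $C(S)$ and descends to a vector
field $Z_j$ on $S$. We have
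\[
\sqrt{-1}\,\eta(Z_j)=\frac{\mu_j}{2m+2},\qquad\iota_{Z_j}\omega=\sqrt{-1}\,\bar\p\mu_j ,
\]
so $Z_j$ is Hamiltonian holomorphic. For $X=(2m+2)a_jZ_j$ we get $u_X=h$. Hence
$\mathcal L_X\omega^T=dd^ch=\rho^T-(2m+2)\omega^T$, which is \eqref{soliton}.

For any element of $\cH$, the identity $L\mu_j=-\mu_j$ reads $\Delta\mu_j+Z_jh=-\mu_j$. The map $\mu$
pushes $dv$ forward to a positive multiple of Lebesgue measure on $P$. Integrating over $S$, we see that
$f_1(Z_j)$ is a nonzero multiple of $\int_Py_j\,dy$. So $f_1=0$ implies
\begin{equation}\label{zero}
\int_Py\,dy=0 .
\end{equation}
If \eqref{zero} holds, then \eqref{bary} for the soliton gives
$\int_P(a\cdot y)(e^{a\cdot y}-1)\,dy=0$. The integrand is positive wherever $a\cdot y\ne0$. Hence $a=0$,
and the soliton is Sasaki-Einstein. Conversely, if some transverse K\"ahler deformation is Sasaki-Einstein,
then its Ricci potential is constant, and $f_1=0$.
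\end{proof}

\section{Deformations of the Reeb field}

In this section we prove Theorem \ref{second}. By the last paragraph of section 5 it is enough to achieve
\eqref{zero} by changing the Reeb field. We work with the given structure and omit the hats. The set
\[
\Omega=\{b\in\R^m\ |\ 1+b\cdot y>0\text{ for all }y\in P\}
\]
is open, and it is bounded because $0\in\Int P$. For $b\in\Omega$ put $\xi'=\xi+(m+1)b_je_j$. Then
\[
(-J\xi')\log r=\eta(\xi')=1+b\cdot\mu>0,
\]
so each flow line of $-J\xi'$ crosses $S$ exactly once. Define $r'$ by $r'=1$ on $S$ and
$(-J\xi')r'=r'$. On $S$ the form $\eta'=2d^c\log r'$ equals $\eta/(1+b\cdot\mu)$, so $d\eta'$ is positive on
$D$. Hence $r'$ is the radius function of a toric K\"ahler cone metric on $(C(S),J)$ with Reeb field $\xi'$.
This is the usual deformation of type I \cite[Chapter 8]{BG}.

\begin{lemma}\label{reeb}
The new Sasaki structure satisfies \eqref{class}, and \eqref{MA} holds for it in the basis
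$\xi',e_1,\dots,e_m$. The image of its moment map is $P'=\{y/(1+b\cdot y)\ |\ y\in P\}$.
\end{lemma}

\begin{proof}
The new coordinates are $x_0'=x_0$ and $x'=x-(m+1)x_0b$, and this change has Jacobian $1$. Write
$\Psi'=(m+1)x_0+\psi'(x')$, and define $h'=-\psi'-\log\det\nabla^2\psi'$ on the open orbit. Since
$r^2=\exp(x_0+\psi/(m+1))$, the Hessian determinant of $r^2$ in the variables $(x_0,x)$ is
\[
(m+1)^{-m}e^{(m+1)x_0+\psi}\det\nabla^2\psi=(m+1)^{-m}e^{(m+1)x_0-h}.
\]
The same formula holds for $r'^2$ with $h'$ in place of $h$. Therefore
\[
e^{h-h'}=(dd^cr'^2)^{m+1}/(dd^cr^2)^{m+1},
\]
and $h'$ extends smoothly to $C(S)$. It is invariant under $G$ and $J\xi'$, and by its definition it is a
Ricci potential of the new structure. This proves the first two claims. The third follows from
$\mu'=\mu/(1+b\cdot\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The map $y\mapsto y/(1+b\cdot y)$ has Jacobian $(1+b\cdot y)^{-m-1}$. So the volume $W(b)$ of $P'$ satisfies
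\[
W(b)=\int_P\frac{dy}{(1+b\cdot y)^{m+1}},\qquad\nabla W(b)=-(m+1)\int_{P'}y\,dy .
\]
If $b\in\p\Omega$, then $1+b\cdot y$ vanishes at some $p\in P$, and is at most $|b|\,|y-p|$ on $P$. Since $P$ is a
convex body, $\int_P|y-p|^{-m-1}dy=\infty$. By Fatou's lemma $W$ tends to infinity at $\p\Omega$, and
therefore has a minimum in $\Omega$. At the minimum $P'$ satisfies \eqref{zero}. By Lemma \ref{reeb} and
section 5, the soliton with this Reeb field is Sasaki-Einstein.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} R.~J.~Berman, Conical Calabi-Yau metrics on toric affine varieties and convex cones,
arXiv:2005.07053.

\bibitem{BB} R.~J.~Berman and B.~Berndtsson, Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on
toric log Fano varieties, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BG0} C.~P.~Boyer and K.~Galicki, A note on toric contact geometry, J. Geom. Phys. 35 (2000),
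288--298.

\bibitem{BG} C.~P.~Boyer and K.~Galicki, Sasakian geometry, Oxford University Press, 2008.

\bibitem{BGS} C.~P.~Boyer, K.~Galicki and S.~R.~Simanca, Canonical Sasakian metrics, Comm. Math. Phys. 279
(2008), 705--733.

\bibitem{CEK} D.~Cordero-Erausquin and B.~Klartag, Moment measures, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{Don} S.~K.~Donaldson, K\"ahler geometry on toric manifolds, and some other manifolds with large
symmetry, Handbook of geometric analysis, No.~1, International Press, 2008; arXiv:0803.0985.

\bibitem{El} A.~El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et
applications, Compositio Math. 73 (1990), 57--106.

\bibitem{Fut} A.~Futaki, K\"ahler-Einstein metrics and integral invariants, Lecture Notes in Math. 1314,
Springer, 1988.

\bibitem{FOW} A.~Futaki, H.~Ono and G.~Wang, Transverse K\"ahler geometry of Sasaki manifolds and toric
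Sasaki-Einstein manifolds, J. Differential Geom. 83 (2009), 585--635.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, Elliptic partial differential equations of second order,
2nd ed., Springer, 1983.

\bibitem{JMR} T.~Jeffres, R.~Mazzeo and Y.~A.~Rubinstein, K\"ahler-Einstein metrics with edge singularities,
Ann. of Math. 183 (2016), 95--176.

\bibitem{JP} S.~Jubert and C.-M.~Pan, Extremal Sasaki manifolds and weighted K-stability, arXiv:2610.10216.

\bibitem{Kl} B.~Klartag, Logarithmically-concave moment measures I, arXiv:1309.2767.

\bibitem{Leg} E.~Legendre, Toric K\"ahler-Einstein metrics and convex compact polytopes, J. Geom. Anal. 26
(2016), 399--427.

\bibitem{Ler} E.~Lerman, Contact toric manifolds, J. Symplectic Geom. 1 (2003), 785--828.

\bibitem{Lu} Y.-C.~Lu, Holomorphic mappings of complex manifolds, J. Differential Geom. 2 (1968), 299--312.

\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, The geometric dual of $a$-maximisation for toric
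Sasaki-Einstein manifolds, Comm. Math. Phys. 268 (2006), 39--65.

\bibitem{Sch} G.~W.~Schwarz, Smooth functions invariant under the action of a compact Lie group, Topology 14
(1975), 63--68.

\bibitem{WZ} X.-J.~Wang and X.~Zhu, K\"ahler-Ricci solitons on toric manifolds with positive first Chern
class, Adv. Math. 188 (2004), 87--103.

\bibitem{Wang} Y.~Wang, On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations, Math. Res.
Lett. 19 (2012), 939--946; arXiv:1111.0902.

\bibitem{Yau} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere
equation, I, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{Zhu} X.~Zhu, K\"ahler-Ricci soliton typed equations on compact complex manifolds with $C_1(M)>0$,
J. Geom. Anal. 10 (2000), 759--774.

\end{thebibliography}

\end{document}
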